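# The length of the long completion tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Libman showed that the completion of spaces at a ring spectrum $E$ can be iterated transfinitely. We prove that, for every nonzero $E$, no stage of the resulting tower of monads is Bousfield's localization functor. On simply connected spaces there is a dichotomy. Either the third stage is the localization, or no stage is, even on arbitrarily highly connected spaces. The second case occurs exactly when $E$ is periodic at some prime. For spectra, no countable iterate of the mod $p$ Adams completion is the localization.

## 1. Introduction

This paper grows out of a defect of the $R$-completion that was found by Bousfield and Kan [BK]: it is not idempotent, so it differs from homology localization [B1]. Bauer and Libman [BL] proved that the completion $\hat T=\operatorname{Tot}T^{\bullet+1}$ of an $A_\infty$-monad $T$ is again an $A_\infty$-monad. Following Dror and Dwyer [DD], they proposed to approach the localization by iterating this construction. We study how many iterations are needed.

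Let $E$ be an $A_\infty$-ring spectrum and let $L$ denote localization at $E$. The *long tower* consists of the following monads on pointed spaces:
$$K_0X=\Omega^\infty(E\wedge\Sigma^\infty X),\qquad K_{\alpha+1}=\widehat{K_\alpha},\qquad K_\gamma=\lim_{\alpha<\gamma}K_\alpha\quad(\gamma\text{ a limit ordinal}).$$
Thus $K_1$ is the Bendersky–Thompson completion [BT], which is the Bousfield–Kan completion when $E=HR$. There are natural maps $LX\to K_\alpha X$. Our main result is the following.

**Theorem 1.1.** *Let $E$ be any nonzero $A_\infty$-ring spectrum. For every ordinal $\alpha$ there is a space $X$ for which $LX\to K_\alpha X$ is not an equivalence.*

**Corollary 1.2.** *Let $E\ne0$ and let $\alpha$ be an ordinal.*

1. *The monad $K_\alpha$ is not idempotent.*
2. *Some space has a long tower which first reaches its localization at stage $\alpha+1$.*
3. *Some $E$-local space cannot be built from infinite loop spaces of $E$-modules in $\alpha$ rounds of homotopy limits and retracts.*

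For ordinary homology the fundamental group is responsible for this behaviour. In general it is not. We call $E$ *periodic at the prime $p$* if $E\wedge\mathbb S/p\neq0$ and $E\wedge H\mathbb F_p=0$.

**Theorem 1.3.** *Let $E\neq0$.*

1. *If $E$ is periodic at no prime, then $LX\simeq K_3X$ for every simply connected $X$.*
2. *If $E$ is periodic at some prime, then for every integer $m$ and every ordinal $\alpha$ there is an $m$-connected space $X$ for which $LX\to K_\alpha X$ is not an equivalence.*

The monad $E\wedge-$ on spectra has a long tower as well, for which we use the same notation.

**Theorem 1.4.** *Let $E=H\mathbb F_p$. For every countable ordinal $\alpha$ there is an $E$-local spectrum $M$ with finite homotopy groups and $\pi_0M=\mathbb F_p$ such that $\pi_0M\to\pi_0K_\alpha M$ is zero.*

Here are some instances.

- For $E=H\mathbb F_p$, $H\mathbb Q$, $H\mathbb Z$, $MU$ or $\mathbb S$, the space in Theorem 1.1 can be taken to be the classifying space of a metabelian group.
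- The spectra $KU$, $TMF$, $E(n)$ and $K(n)$, for $0<n<\infty$, fall under Theorem 1.3(2). For them no connectivity hypothesis makes the Bendersky–Thompson completion, or any fixed iterate of it, agree with the localization.
- The second-order completion $K_2$, which is the target of the secondary spectral sequences of [BL], is not the localization of spaces for any $E\neq0$. For $E=H\mathbb F_p$ it is not the localization of spectra either.

The proofs rest on an invariant that controls arbitrary homotopy limits. A map into $K_\alpha X$ becomes trivial at the end of any coherent tower of $E$-null maps of length $\omega^{\alpha+1}$ (Section 2). We build such towers from simplicial complexes of transfinite rank (Section 3), and map them essentially into local objects.

Failure at the first stage is well documented for ordinary homology [BK, B3, IM]. Related results are the non-idempotence of chromatic completion [Ba] and the divergence of the periodic Goodwillie tower on wedges [BH]. The long tower has $\infty$-categorical relatives in [FI, Y]. Local groups with arbitrarily long central series are known [B2], but they do not give Theorem 1.1. For example, $K(A,1)$ is already $\mathbb F_p$-complete for every Ext-$p$-complete abelian group $A$, however long its transfinite $p$-adic filtration is.

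Our results concern the tower of functors. We do not address whether the tower of each individual space eventually converges. We also leave open whether the stable tower for $H\mathbb F_p$ stops at an uncountable stage.

## 2. Complete spaces and null towers

This section collects the formal properties of the long tower and gives our criterion for non-convergence. We work in $\infty$-categories, so all limits and colimits are homotopy limits and colimits. See [FI] for the monad $\hat T$ in this setting.

### 2.1. Complete spaces

**Definition 2.1.** Let $\mathcal C_\alpha$ be the class of pointed spaces $X$ for which the unit $\eta\colon X\to K_\alpha X$ is an equivalence.

This class is closed under retracts. By induction on $\alpha$, the functor $K_\alpha$ inverts $E$-equivalences and has $E$-local values. Hence $LX\to K_\alpha X$ is an equivalence if and only if $LX\in\mathcal C_\alpha$.

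**Lemma 2.2.**

1. *Every retract of a space $K_\alpha Y$ lies in $\mathcal C_{\alpha+1}$.*
2. *$\mathcal C_\alpha\subseteq\mathcal C_\beta$ for $\alpha\le\beta$.*
3. *The limit of any diagram in $\mathcal C_\alpha$ lies in $\mathcal C_{\alpha+1}$.*
4. *If $\mathcal C_\alpha=\mathcal C_{\alpha+1}$, then $K_\alpha$ is idempotent. If $K_\alpha$ is idempotent, then $L\simeq K_\alpha$.*

*Proof.* The cobar construction on $K_\alpha Y$ has an extra codegeneracy, which gives (1). Part (2) follows by induction on $\beta$: use (1) at successors, and note that at limits the tower is eventually constant. If $X=\lim X_i$ with $X_i\in\mathcal C_\alpha$, then $K_\alpha X\to\lim K_\alpha X_i\simeq X$ is a retraction of $\eta$. So (3) follows from (1).

If $\mathcal C_\alpha=\mathcal C_{\alpha+1}$, then $\eta K_\alpha$ is an equivalence by (1). Hence so are the multiplication and $K_\alpha\eta$.

The map $K_\alpha\to K_0$ exhibits $E\wedge\Sigma^\infty X$ as a natural retract of $E\wedge\Sigma^\infty K_\alpha X$. So every map inverted by $K_\alpha$ is an $E$-equivalence. If $K_\alpha$ is idempotent, $\eta$ is therefore an $E$-equivalence into a local space. ∎

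### 2.2. Null towers

A *retractive space* over $B$ is a space $A$ with maps $B\to A\to B$ composing to the identity. Equivalently, it is the total space of a local system of pointed spaces on $B$. The colimit of this local system is $A/B$.

**Definition 2.3.** Let $\lambda$ be a limit ordinal. A *tower of length $\lambda$* is a functor $\beta\mapsto A_\beta$ from $[0,\lambda]^{\mathrm{op}}$ to retractive spaces over a fixed $B$. It is *$E$-null* if for every $\beta<\lambda$ there is a finite $r$ such that
$$\Sigma^\infty(A_{\beta+r}/B)\longrightarrow E\wedge\Sigma^\infty(A_\beta/B)$$
is null.

**Proposition 2.4.** *Let $A$ be an $E$-null tower of length $\lambda=\omega^{\alpha+1}$, and let $f\colon A_0\to K_\alpha X$ be any map. Then the restriction of $f$ to $A_\lambda$ is homotopic, relative to $B$, to the composite $A_\lambda\to B\xrightarrow{f}K_\alpha X$.*

*Proof.* For a map $b\colon B\to Y$, let $\Phi_\beta(Y,b)$ be the fibre of $\operatorname{Map}(A_\beta,Y)\to\operatorname{Map}(B,Y)$ over $b$. It is pointed by $A_\beta\to B\to Y$.

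For $\theta\ge1$, let $\mathcal Z_\theta$ be the class of spaces $Y$ such that
$$\operatorname*{colim}_{\beta<\gamma}\Phi_\beta(Y,b)\simeq *$$
for all $b$ and all nonzero ordinals $\gamma\le\lambda$ of the form $\omega^\theta\delta$. These classes increase with $\theta$.

Let $N$ be an $E$-module. Subtracting the base point identifies $\Phi_\beta(\Omega^\infty N,b)$ with $\operatorname{Map}(\Sigma^\infty(A_\beta/B),N)$. The transition from $\beta$ to $\beta+r$ is zero on all homotopy groups, so $\Omega^\infty N\in\mathcal Z_1$.

Next let $Y=\lim_iY_i$ with all $Y_i\in\mathcal Z_\theta$. If $\beta<\gamma\le\lambda$ and $\gamma$ is a multiple of $\omega^\theta$, then $\Phi_\beta(Y,b)\to\Phi_\gamma(Y,b)$ factors through
$$\lim_i\ \operatorname*{colim}_{\beta'<\gamma}\Phi_{\beta'}(Y_i,b_i)\simeq*.$$
If $\gamma'$ is a multiple of $\omega^{\theta+1}$ and $\beta<\gamma'$, then $\gamma=\beta+\omega^\theta$ is a multiple of $\omega^\theta$ which is smaller than $\gamma'$. It follows that $Y\in\mathcal Z_{\theta+1}$.

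Every value of $K_\alpha$ with $\alpha>0$ is a limit of values of earlier stages. By induction, $K_\alpha X\in\mathcal Z_{\alpha+1}$. Thus $\Phi_0(K_\alpha X,b)\to\Phi_\lambda(K_\alpha X,b)$ factors through a contractible space. ∎

**Remark 2.5.** The same proof applies to spectra, with $\Phi_\beta(Y)=\operatorname{Map}(M_\beta,Y)$. If $M$ is a tower of spectra of length $\lambda=\omega^{\alpha+1}$ and each $M_{\beta+1}\to E\wedge M_\beta$ is null, then every map $M_0\to K_\alpha X$ is null on $M_\lambda$.

Recall that a map of spectra is *phantom* if its composite with every map from a finite spectrum is null. We will use the fact that a composite of two phantom maps is null [CS].

## 3. Simplicial complexes of transfinite rank

All our examples come from the following combinatorial object, a variant of the generalized Schreier families of [AA]. A *complex* on a set $I$ is a family of finite subsets of $I$ which contains $\emptyset$ and is closed under taking subsets.

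**Proposition 3.1.** *For every ordinal $\lambda>0$ there are a linearly ordered set $I$, a complex $\Delta$ on $I$ and a function $\rho\colon\Delta\to[0,\lambda]$ with the following properties. We write $\Delta_\beta=\{\sigma:\rho(\sigma)\ge\beta\}$.*

1. *$\rho(\emptyset)=\lambda$, and $\rho(\tau)<\rho(\sigma)$ whenever $\sigma\subsetneq\tau$.*
2. *Let $P\subseteq\Delta_{\beta+1}$ be a finite subcomplex, and let $S\subseteq I$ be a finite set containing its vertices. There is an $i\in I$, larger than every element of $S$, such that $\sigma\cup\{i\}\in\Delta_\beta$ for all $\sigma\in P$.*

*If $\lambda$ is countable, then $I$ is countably infinite.*

We call $i$ in (2) a *cone vertex* for $(P,S)$. By (1), each $\Delta_\beta$ with $\beta\le\lambda$ is a subcomplex, and $\Delta_\lambda=\{\emptyset\}$.

*Proof.* Start with $\Delta^0=\{\emptyset\}$ and $\rho(\emptyset)=\lambda$. Suppose that $\Delta^m$ has been constructed and satisfies (1).

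Consider all pairs $(P,\beta)$, where $P\subseteq\Delta^m$ is a finite subcomplex on which $\rho>\beta$. For each pair, adjoin a new vertex $i=(P,\beta,m)$ and the simplices $\sigma\cup\{i\}$ for $\sigma\in P$. Put
$$\rho(\sigma\cup\{i\})=\beta+h(\sigma),\qquad h(\sigma)=\max\{|\tau|-|\sigma|:\sigma\subseteq\tau\in P\}.$$
The function $h$ decreases strictly along proper inclusions. Property (1) in $\Delta^m$ gives $\rho(\sigma)\ge\beta+1+h(\sigma)$. So the enlarged complex $\Delta^{m+1}$ satisfies (1).

Let $\Delta=\bigcup_m\Delta^m$, and order its vertices so that those of later stages are larger. In (2), take $i=(P,\beta,m)$ with $m$ large. ∎

From now on $\alpha$ is fixed, $\lambda=\omega^{\alpha+1}$, and $(I,\Delta,\rho)$ is as in the proposition.

## 4. Aspherical examples

Let $k$ be $\mathbb F_p$ or $\mathbb Q$. This section is devoted to the following result.

**Theorem 4.1.** *There are a metabelian group $\Gamma$ and an element $e\neq1$ of $\Gamma$ such that:*

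1. *$B\Gamma$ is $E$-local whenever $E\wedge Hk\neq0$;*
2. *for every $E$, the image of $e$ in $\pi_1K_\alpha B\Gamma$ is trivial.*

**Lemma 4.2.** *If $E\wedge Hk\ne0$, then $\Omega^\infty N\in\mathcal C_1$ for every $Hk$-module $N$. In particular this space is $E$-local.*

*Proof.* The unit $Hk\to E\wedge Hk$ is a nonzero map of $Hk$-modules, so it splits. Hence $N$ is a retract of $E\wedge N$. The space $\Omega^\infty(E\wedge N)$ is a $K_0$-algebra, so Lemma 2.2(1) applies. ∎

**Definition 4.3.** Let $\bar M$ be the vector space of all functions $\Delta\to k$, and let $e_\sigma$ be the characteristic function of $\sigma$. For $i\in I$ define an operator $x_i$ by
$$(x_im)(\sigma)=\begin{cases}m(\sigma\cup\{i\})&\text{if }i\notin\sigma\text{ and }\sigma\cup\{i\}\in\Delta,\\0&\text{otherwise.}\end{cases}$$
Thus $x_ie_\sigma=e_{\sigma\smallsetminus\{i\}}$ if $i\in\sigma$, and $x_ie_\sigma=0$ otherwise.

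The $x_i$ commute and have square zero. So the additive group $V=\bigoplus_Ik$ acts on $\bar M$, with $(a_i)$ acting as $\prod_i(1+a_ix_i)$. Put $\Gamma=\bar M\rtimes V$ and $e=e_\emptyset$.

Let $M_\beta$ be the span of the $e_\sigma$ with $\sigma\in\Delta_\beta$, and put $G_\beta=M_\beta\rtimes V\subseteq\Gamma$.

The spaces $BG_\beta$ form a tower of retractive spaces over $BV$. The next proof adapts the conjugation argument familiar from acyclic groups [Ma, BDH].

**Lemma 4.4.** *The map $\Sigma^\infty(BG_{\beta+1}/BV)\to\Sigma^\infty(BG_\beta/BV)$ is phantom.*

*Proof.* The group $G_{\beta+1}$ is the filtered union of the groups $G'=M'\rtimes V'$. Here $M'$ is spanned by a finite subcomplex $P\subseteq\Delta_{\beta+1}$, and $V'=k^S$ for a finite set $S$ containing the vertices of $P$. So it suffices to show that
$$\Sigma^\infty(BG'/BV')\longrightarrow\Sigma^\infty(BG_\beta/BV)\tag{4.5}$$
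factors through an $r$-connected spectrum for every $r$.

Choose distinct cone vertices $i_1,\dots,i_r$ for $(P,S)$. Define $V'$-equivariant maps $c_0,\dots,c_r\colon M'\to M_\beta$ by
$$c_0(e_\sigma)=e_\sigma,\qquad c_j(e_\sigma)=e_{\sigma\cup\{i_j\}}\quad(1\le j\le r).$$
For $T\subseteq\{0,\dots,r\}$, put $c_T=\sum_{j\in T}c_j$. It induces a homomorphism $G'\to G_\beta$, and hence a map $[c_T]$ between the spectra in (4.5). The map (4.5) itself is $[c_0]$, and $[c_\emptyset]=0$.

Suppose that $0\notin T$ and $j\in T$. Then $(1+x_{i_j})c_T=c_T+c_0$. So the homomorphisms associated with $T$ and $T\cup\{0\}$ are conjugate by an element of $V$. Such a conjugation is homotopic to the identity as a self-map of the pair $(BG_\beta,BV)$. Therefore $[c_T]=[c_{T\cup\{0\}}]$, and
$$\sum_{T\subseteq\{0,\dots,r\}}(-1)^{|T|}[c_T]=-[c_0].\tag{4.6}$$

Let $W=BM'$. This is a connected pointed $V'$-space whose pointed homotopy orbit space is $BG'/BV'$. The map $Bc_T$ is the composite
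$$W\xrightarrow{\ \mathrm{diag}\ }W^{r+1}\xrightarrow{\ q_T\ }W^{r+1}\longrightarrow BM_\beta .$$
Here $q_T$ sends the coordinates outside $T$ to the base point, and the last map is induced by $(m_j)\mapsto\sum_jc_j(m_j)$.

Under the equivariant splitting $\Sigma^\infty_+W^{r+1}\simeq(\mathbb S\vee\Sigma^\infty W)^{\wedge(r+1)}$, the alternating sum of the $q_T$ is, up to sign, the projection onto the summand $\Sigma^\infty W^{\wedge(r+1)}$. So the left side of (4.6) factors through $(\Sigma^\infty W^{\wedge(r+1)})_{hV'}$, which is $r$-connected. ∎

*Proof of Theorem 4.1.* Let $\bar M_\beta\subseteq\bar M$ consist of the functions supported on $\Delta_\beta$, and put $\Gamma_\beta=\Gamma/\bar M_\beta$. Then $\Gamma_0=V$ and $\Gamma_{\lambda+1}=\Gamma$.

By Proposition 3.1(1) we have $x_i\bar M_\beta\subseteq\bar M_{\beta+1}$. So $\Gamma_{\beta+1}\to\Gamma_\beta$ is a central extension, and $B\Gamma_{\beta+1}$ is the fibre of a map
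$$B\Gamma_\beta\longrightarrow K(\bar M_\beta/\bar M_{\beta+1},2).$$
At a limit ordinal $\gamma$ we have $\Gamma_\gamma=\lim_{\beta<\gamma}\Gamma_\beta$. The nerves thus form a continuous tower of Kan fibrations, and $B\Gamma_\gamma$ is the homotopy limit of the $B\Gamma_\beta$. Local spaces are closed under limits, so (1) follows by induction from Lemma 4.2.

By Lemma 4.4, the tower $BG_\beta$ is $E$-null for every $E$, with $r=2$. Apply Proposition 2.4 to $BG_0\to B\Gamma\to K_\alpha B\Gamma$. Since $e$ lies in the kernel of $G_\lambda\to V$, we obtain (2). ∎

## 5. Highly connected examples

In this section $E$ is periodic at $p$, and we prove Theorem 1.3(2). The operators $x_i$ will now come from higher homotopy groups of the base. Periodicity compensates for their degree.

### 5.1. Chromatic preliminaries

We write $L_n$ for localization at $E(n)$ and put $K(\infty)=H\mathbb F_p$. We use the following results.

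- A nonzero $p$-local ring spectrum has nonzero $K(h)$-homology for some $0\le h\le\infty$ [HS, Theorem 3].
- A finite $p$-local spectrum of type $n\geq1$ has a $v_n$-self map. If it is a ring spectrum, it has a homotopy class of positive degree whose $K(n)$-Hurewicz image is a unit [HS, Theorems 9 and 11].
- For each $n\ge1$ there is a finite $p$-torsion $\mathbb E_2$-ring spectrum of type $n$ [Bu].
- The smash product of a finite spectrum of type $n$ with an $L_n$-local spectrum is $K(n)$-local [HoS, §7].

**Lemma 5.1.** *There is an integer $n\ge1$ such that every $K(n)$-local spectrum is $E$-local, and every finite $p$-torsion spectrum of type greater than $n$ is $E$-acyclic.*

*Proof.* The ring spectrum $E\wedge\mathbb S/p\wedge D(\mathbb S/p)$ is nonzero. Hence $K(h)\wedge E\ne0$ for some $0<h<\infty$.

Since $H\mathbb F_p\wedge E=0$, the unit $\mathbb S\to H'\wedge E$ is null for some finite skeleton $H'$ of $H\mathbb F_p$. For large $h$ the unit of $K(h)$ extends over $H'$, so $K(h)\wedge E=0$. Let $n$ be maximal with $K(n)\wedge E\ne0$.

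The spectrum $K(n)\wedge E$ is a sum of suspensions of $K(n)$. So $E$-acyclic spectra are $K(n)$-acyclic, which is the first claim. If $Y$ has type greater than $n$, all Morava $K$-theories of the ring spectrum $E\wedge Y\wedge DY$ vanish. It is therefore zero, and so is $E\wedge Y$. ∎

Fix this $n$ and the integer $m\geq1$. Let $R$ be the $L_n$-localization of a finite $\mathbb E_2$-ring spectrum of type $n$. Every $R$-module $N$ is a retract of $R\wedge N$, so it is $K(n)$-local and hence $E$-local. A suitable power of a $v_n$-element gives a unit $u\in\pi_dR$ with $d\ge m$.

Choose an $m$-connected finite pointed $p$-torsion complex $F$ of type $n$ with a $v_n$-self map $v\colon\Sigma^qF\to F$. Let $\mathrm{Tel}=v^{-1}\Sigma^\infty F$. The cofibre of $v$ is acyclic for both $E$ and $E(n)$. So $\Sigma^\infty F\to\mathrm{Tel}$ is an equivalence for both theories. In particular, on $R$-modules the functor $\mathrm{Tel}\wedge-$ agrees with $F\wedge-$ and preserves limits.

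The next construction is due to Bousfield [B4]; see also [Ku].

**Lemma 5.2.** *There is a functor $\Theta$ from spectra to $m$-connected pointed spaces, with a natural map*
$$\varepsilon\colon\Sigma^\infty\Theta(N)\to\mathrm{Tel}\wedge N$$
*which is an $E$-equivalence and a $K(n)$-equivalence.*

*Proof.* Put $N_t=\Omega^\infty\Sigma^{tq}N$. Let $\Theta(N)$ be the colimit of
$$F\wedge N_0\xleftarrow{\ v\ }\Sigma^qF\wedge N_0\longrightarrow F\wedge N_1\xleftarrow{\ v\ }\Sigma^qF\wedge N_1\longrightarrow\cdots,$$
where the arrows to the right come from the structure maps of $N$. Stabilize this diagram and replace $F$ by $\mathrm{Tel}$. This changes every term by an equivalence for $E$ and $K(n)$, and it inverts the arrows to the left. Powers of $v$ identify the new colimit with
$$\mathrm{Tel}\wedge\operatorname*{colim}_t\Sigma^{-tq}\Sigma^\infty N_t\simeq\mathrm{Tel}\wedge N.\qquad∎$$

### 5.2. Local systems

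Let $\Pi$ be the pointed commutative monoid of monomials in variables $x_i$, $i\in I$, subject to $x_i^2=0$. The base point is $0$. Then
$$\Lambda=R\wedge\Sigma^\infty\Pi$$
is an $\mathbb E_2$-ring with an augmentation $\Lambda\to R$ sending each $x_i$ to zero. For $S\subseteq I$, let $\Lambda_S$ be the corresponding ring on the variables in $S$. Since $\Lambda$ is an $\mathbb E_2$-ring, its modules form a monoidal $\infty$-category.

Let $B_i$ be the fibre of $BGL_1\Lambda_{\{i\}}\to BGL_1R$. The ring $\Lambda_{\{i\}}=R\oplus Rx_i$ is a trivial square-zero extension, so the group $1+Rx_i$ is $\Omega^\infty R$. Thus $B_i$ is the identity component of $\Omega^\infty\Sigma R$.

The weak product
$$B=\operatorname*{colim}_{S\subseteq I\text{ finite}}\ \prod_{i\in S}B_i$$
is the identity component of $\Omega^\infty\bigl(\bigoplus_I\Sigma R\bigr)$. It is a retract of this space, so it is $E$-local.

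The fibre of $BGL_1\Lambda\to BGL_1R$ is a monoid under $\otimes_\Lambda$, and each $B_i$ maps to it. Multiplying these maps in the order of $I$ gives a local system $\mathcal L$ of free rank one $\Lambda$-modules on $B$. Every $\Lambda$-module $N$ then gives a local system of $R$-modules $\mathcal L\otimes_\Lambda N$ with fibre $N$. This construction has three properties.

- It preserves limits and colimits in $N$.
- The local system is constant if $\Lambda$ acts on $N$ through the augmentation.
- Over $\prod_{i\in S}B_i$, it is a functor of the underlying $\Lambda_S$-module of $N$.

The pointed set $\Delta_+$ carries two actions of $\Pi$. In the *deleting* action, $x_i$ sends $\sigma$ to $\sigma\smallsetminus\{i\}$ if $i\in\sigma$. In the *adjoining* action, $x_i$ sends $\sigma$ to $\sigma\cup\{i\}$ if $i\notin\sigma$ and this set lies in $\Delta$. In all other cases the value is the base point.

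**Definition 5.3.** Using the deleting action for the first formula and the adjoining action for the second, define $\Lambda$-modules
$$M_\beta=R\wedge\Sigma^\infty(\Delta_\beta)_+,\qquad N_\beta=\operatorname{map}\bigl(\Sigma^\infty(\Delta\smallsetminus\Delta_\beta)_+,R\bigr).$$

The two actions are adjoint under the Kronecker pairing $\Delta_+\wedge\Delta_+\to S^0$. So the map from the sum to the product is a $\Lambda$-linear map $M_0\to N_{\lambda+1}$. Its restriction to $M_\lambda=R$ is a split monomorphism of spectra, split by evaluation at $\emptyset$.

**Lemma 5.4.** *Let $Z_\beta$ be the total space of the local system $\Omega^\infty(\mathrm{Tel}\wedge\mathcal L\otimes_\Lambda N_\beta)$ on $B$. Then $Z_\beta$ is $E$-local for all $\beta\le\lambda+1$.*

*Proof.* We have $Z_0=B$. The fibre $D_\beta$ of $N_{\beta+1}\to N_\beta$ is a product of copies of $R$, indexed by the simplices of rank $\beta$. Adjoining a vertex lowers the rank, so $\Lambda$ acts on $D_\beta$ through the augmentation. Hence $Z_{\beta+1}$ is the fibre of a map from $Z_\beta$ to the local space $\Omega^\infty\Sigma(\mathrm{Tel}\wedge D_\beta)$.

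At a limit ordinal $\gamma$ we have $N_\gamma=\lim_{\beta<\gamma}N_\beta$, and therefore $Z_\gamma=\lim_{\beta<\gamma}Z_\beta$. The lemma follows by induction. ∎

### 5.3. The null tower

The unit $u\in\pi_dR=\pi_{d+1}B_i$ gives maps $S^{d+1}\to B_i$. Let $B'\to B$ be their weak product, and let $B'_S$ be the product of the spheres indexed by a finite set $S$. We restrict $\mathcal L$ to $B'$.

Over the $i$th sphere, the colimit of $\mathcal L\otimes_\Lambda N$ is the cofibre $N/ux_i$ of $ux_i\colon\Sigma^dN\to N$. This is the usual description of a Thom spectrum over a sphere.

**Lemma 5.5.** *Put $C_\beta=\operatorname{colim}_{B'}\mathcal L\otimes_\Lambda M_\beta$. Then $C_{\beta+1}\to C_\beta$ is phantom.*

*Proof.* The spectrum $C_{\beta+1}$ is the filtered colimit of the spectra
$$C(P,S)=\operatorname*{colim}_{B'_S}\mathcal L\otimes_\Lambda M_P,\qquad M_P=R\wedge\Sigma^\infty P_+,$$
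with $(P,S)$ as in Proposition 3.1(2). Let $i$ be a cone vertex for $(P,S)$. Then $C(P,S)\to C_\beta$ factors through
$$\operatorname*{colim}_{B'_S\times S^{d+1}}\mathcal L\otimes_\Lambda M_\beta\ \simeq\ \operatorname*{colim}_{B'_S}\mathcal L\otimes_\Lambda(M_\beta/ux_i).$$
It suffices to show that $M_P\to M_\beta/ux_i$ is null as a map of $\Lambda_S$-modules.

The assignment $\sigma\mapsto\sigma\cup\{i\}$ commutes with deleting vertices of $S$. So it defines a $\Lambda_S$-linear map $c\colon M_P\to M_\beta$, and the inclusion $M_P\to M_\beta$ equals $x_i\circ c$. Since $u$ is a unit, the inclusion factors through $ux_i$. ∎

*Proof of Theorem 1.3(2).* Let $A_\beta$ be the total space of the local system $\Theta(\mathcal L\otimes_\Lambda M_\beta)$ on $B'$. By Lemma 5.2 there is a natural $E$-equivalence
$$\Sigma^\infty(A_\beta/B')\longrightarrow\mathrm{Tel}\wedge C_\beta .$$
By Lemma 5.5 the tower $A$ is $E$-null, with $r=2$. The space $X=A_0$ is $m$-connected, because its base and fibre are.

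Put $N=N_{\lambda+1}$ and $Z=Z_{\lambda+1}$. The maps $\varepsilon$ and $M_0\to N$ define a map $f\colon X\to Z$ covering $B'\to B$.

Suppose that $LX\to K_\alpha X$ is an equivalence. Since $Z$ is local, $f$ factors through the unit $X\to K_\alpha X$. By Proposition 2.4, $f$ is then null on the fibre $\Theta(M_\lambda)=\Theta(R)$ of $A_\lambda$. The fibration $Z\to B$ has a section, so the map of fibres $\Theta(R)\to\Omega^\infty(\mathrm{Tel}\wedge N)$ is already null. Its adjoint is
$$\Sigma^\infty\Theta(R)\xrightarrow{\ \varepsilon\ }\mathrm{Tel}\wedge R\longrightarrow\mathrm{Tel}\wedge N.$$
The first map is a $K(n)$-equivalence and the second is a split monomorphism. Since $K(n)_*(\mathrm{Tel}\wedge R)\ne0$, the composite is essential. This is a contradiction. ∎

## 6. The long tower of spectra

We now take $E=H\mathbb F_p$ and $\alpha$ countable. The role of the operators $x_i$ is played by generators of $MU_*$. All tensor products in this section are over $MU$.

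Write $MU_*=\mathbb Z[y_1,y_2,\dots]$ with $|y_j|=2j$, where the Milnor generators $y_{p^h-1}$ have zero mod $p$ Hurewicz image. Put $y_0=p$. Identify the countably infinite set $I$ with $\{p^h-1:h\ge1\}$ by any bijection.

Let $Q_j=MU/y_j$, so that $\bigotimes_{j\ge0}Q_j\simeq H\mathbb F_p$. For $j\in I$ put $U_j=\Sigma^{-2j}MU/y_j^2$. There is a cofibre sequence
$$Q_j\longrightarrow U_j\longrightarrow\Sigma^{-2j}Q_j,$$
and the composite $MU\to Q_j\to U_j$ factors through multiplication by $y_j$.

**Definition 6.1.** Put
$$U_\sigma=\bigotimes_{j\in\sigma}U_j\otimes\bigotimes_{j\ge0,\ j\notin\sigma}Q_j,\qquad M_\beta=\operatorname*{colim}_{\sigma\in\Delta_\beta}U_\sigma,\qquad M=M_0.$$
The infinite tensor products are colimits of finite ones along the maps $MU\to Q_j$.

*Proof of Theorem 1.4.* Suppose that we add a simplex $\sigma$ to a subcomplex containing its proper faces. The cofibre of the induced map of colimits is the total cofibre of the cube $(U_\tau)_{\tau\subseteq\sigma}$. This is a copy of $H\mathbb F_p$ in degree $-2\sum_{j\in\sigma}j$.

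All these degrees are even, and each occurs for only finitely many $\sigma$. So $M$ has finite homotopy groups, and $\pi_0M_\lambda\cong\pi_0M\cong\mathbb F_p$.

No two simplices of equal rank are nested. Hence $M_\beta/M_{\beta+1}$ is a sum of suspensions of $H\mathbb F_p$, and so it is local. At a limit ordinal $\gamma$, the tower $(M/M_\beta)_{\beta<\gamma}$ is eventually constant on each homotopy group. Since $\gamma$ is countable, the Milnor sequence shows that its limit is $M/M_\gamma$. By induction $M=M/M_{\lambda+1}$ is local.

Any class in $H_*(M_{\beta+1};\mathbb F_p)$ comes from a finite stage $M(P,S)$. This is formed from a finite subcomplex $P\subseteq\Delta_{\beta+1}$ and a finite set $S$ of tensor factors containing its vertices. Let $i$ be a cone vertex for $(P,S\cap I)$. Then $M(P,S)\to M_\beta$ factors through
$$M(P,S)\otimes MU\longrightarrow M(P,S)\otimes U_i,$$
and hence through multiplication by $y_i$. This is zero in mod $p$ homology.

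Therefore $M_{\beta+1}\to H\mathbb F_p\wedge M_\beta$ is null. By Remark 2.5, the composite $M_\lambda\to M\to K_\alpha M$ is null, so $\pi_0M\to\pi_0K_\alpha M$ is zero. ∎

## 7. The non-periodic case and the main theorem

It remains to treat simply connected spaces when $E$ is nowhere periodic, and to assemble the results.

*Proof of Theorem 1.3(1).* Let $J$ be the set of primes $p$ with $E\wedge\mathbb S/p\ne0$. By hypothesis, $E\wedge H\mathbb F_p\ne0$ for all $p\in J$. Write $k_\infty$ for the Bousfield–Kan completion at $k$, and put $X'=\prod_{p\in J}(\mathbb F_p)_\infty X$. Define
$$Y=\begin{cases}X'&\text{if }E\wedge H\mathbb Q=0,\\ \mathbb Q_\infty X\times_{\mathbb Q_\infty X'}X'&\text{otherwise.}\end{cases}$$

Since $X$ is simply connected, $X\to Y$ is a mod $p$ homology isomorphism for all $p\in J$. In the second case it is also a rational homology isomorphism, by the arithmetic square [B1, DDK].

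Let $C$ be the cofibre of $\Sigma^\infty X\to\Sigma^\infty Y$. It is bounded below, so $C\wedge\mathbb S/p=0$ for $p\in J$. Thus $E\wedge C$ vanishes modulo every prime and rationally, and so it is zero. Hence $X\to Y$ is an $E$-equivalence.

Each completion $k_\infty$ that occurs is a totalization of infinite loop spaces of $Hk$-modules, with $E\wedge Hk\ne0$. By Lemmas 4.2 and 2.2(3), the space $X'$ lies in $\mathcal C_2$, as do the two rational completions in the second case. So $Y\in\mathcal C_3$. In particular $Y$ is local, and $LX\simeq Y\in\mathcal C_3$. ∎

*Proof of Theorem 1.1.* If $E$ is periodic at some prime, apply Theorem 1.3(2). Suppose that it is not. Since $E\neq0$, either $E\wedge H\mathbb Q\ne0$, or $E\wedge\mathbb S/p\neq0$ for some $p$. In the latter case $E\wedge H\mathbb F_p\ne0$. So Theorem 4.1 gives a local space $B\Gamma$ for which $B\Gamma\to K_\alpha B\Gamma$ is not injective on $\pi_1$. ∎

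*Proof of Corollary 1.2.* By Theorem 1.1 and Lemma 2.2(4), the monad $K_\alpha$ is not idempotent and $\mathcal C_\alpha\ne\mathcal C_{\alpha+1}$. This proves (1). By Lemma 2.2(2), any space in $\mathcal C_{\alpha+1}\smallsetminus\mathcal C_\alpha$ proves (2).

Infinite loop spaces of $E$-modules lie in $\mathcal C_1$. By Lemma 2.2, everything built from them in $\alpha$ rounds of limits and retracts lies in $\mathcal C_{\alpha+1}$. By Theorem 1.1, some local space does not. ∎
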